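\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\N{\mathbb N}
\def\Z{\mathbb Z}

\title{Completing codes with three words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every code with three words is contained in a finite maximal
code, which can be chosen factorizing. This answers a question of Restivo,
Salemi and Sportelli (1989) and shows that the least number of words in a
finite code without finite completion is four. We first show that, up to
composition with prefix and suffix codes, all codes with three words come from
one explicit family. We then complete the codes of this family by a computation
on noncommutative polynomials.
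\end{abstract}

\tableofcontents

\section{Introduction}

Many results of the theory of codes take their sharpest form for maximal codes.
For instance, in characteristic zero, the submonoid generated by a rational
maximal code is completely reducible exactly when the code is bifix. This
theorem of Reutenauer~\cite{Reutenauer} is the origin of Perrin's study of
completely reducible sets~\cite{Perrin}. It is therefore important to know which
codes are parts of maximal codes of the same kind, and this is the question
considered here.

For rational codes there is no obstruction, by a theorem of Ehrenfeucht and
Rozenberg~\cite{ER}. For finite codes there is one, as was found by
Markov~\cite{Markov} and Restivo~\cite{Restivo}. The standard example of a code
contained in no finite maximal code is
\[
\{a^5,\ ba^2,\ ab,\ b\}.
\]
Restivo, Salemi and Sportelli~\cite{RSS} proved that a code with two words
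always has a finite completion, and raised the case of three words. The
question is recorded in the book of Berstel, Perrin and Reutenauer~\cite{BPR}
and, to our knowledge, has remained unanswered.

The natural approach is to show that a code with three words is a composition
of prefix and suffix codes, as a code with two words is.
Derencourt~\cite{Derencourt} showed that this is false. A counterexample is
$\{a,aba,babaab\}$, which nevertheless has a finite completion. We determine the
shape of all the essential counterexamples (Theorem~\ref{thmStructure}) and
complete each of them. This gives the following result.

\begin{theorem}\label{thmMain}
Let $X\subset A^+$ be a code with at most three words on a finite alphabet $A$.
Then $X$ is contained in a finite maximal code $Y\subset A^+$ such that
\[
Y-1=P(A-1)S
\]
for two polynomials $P,S$ with coefficients in $\N$.
\end{theorem}

Codes of this form are called factorizing, and their use to build completions
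is classical (see~\cite[Chapter 14]{BPR}). In view of the example above, the
number three in Theorem~\ref{thmMain} is optimal. Apart from textbook facts, the
proof uses one earlier result, the classification by Budkina and
Markov~\cite{BM} of the relations which three words can satisfy.

Section~\ref{secCodes} reduces Theorem~\ref{thmMain} to the codes which we call
reduced. Section~\ref{secRelations} deduces from the theorem of Budkina and
Markov a description of the sets of three words which are not codes. This
description is used in Section~\ref{secReduced} to find the reduced codes. Their
completions are built in Section~\ref{secCompletions}, where the proof of
Theorem~\ref{thmMain} is concluded.

\section{Codes and polynomials}\label{secCodes}

This section fixes the notation and gives the elementary part of the argument.
General references are~\cite{BPR} and~\cite{Lothaire}.

\subsection{Words and codes}

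The empty word is denoted $1$. A set $X\subset A^+$ is a \emph{code} if every
word of $X^*$ has a unique factorization in words of $X$. A code is
\emph{maximal} if it is not properly contained in another code on $A$. Two words
are \emph{incomparable} if neither is a prefix of the other. A \emph{border} of
a word is a nonempty proper prefix which is also a suffix. We view $A^*$ as a
submonoid of the free group on $A$.

We use the following classical facts. Two distinct nonempty words form a code
unless they commute, in which case they are powers of a common word. If three
words do not form a code, they belong to $Z^*$ for a set $Z$ of at most two
words (the defect theorem). If $e$ is a border of $w$, then $w=(xy)^kx$ and
$e=(xy)^{k-1}x$ for some words $x,y$ and some $k\ge1$.

\subsection{Completable sets}

We identify a finite set of words with its characteristic polynomial in
$\Z\langle A\rangle$. The notation $U\ge V$ means that $U-V$ has nonnegative
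coefficients. A nonempty finite set $X\subset A^+$ is \emph{completable} if there
are $P,S\in\N\langle A\rangle$ such that
\begin{equation}\label{eqCompletable}
1+P(A-1)S\ge X.
\end{equation}

\begin{proposition}\label{propCriterion}
If~\eqref{eqCompletable} holds, then $Y=1+P(A-1)S$ is a finite maximal code
containing $X$.
\end{proposition}
\begin{proof}
Let $\pi$ be the ring morphism sending each letter to $1/|A|$. We have
$\pi(Y)=1$ and $Y\ge X$, so the constant term of $Y$ is $0$. Hence $P$ and $S$
have constant term $1$. From $1-Y=P(1-A)S$ we get $A^*=SY^*P\ge Y^*$. Thus $Y$
and $Y^*$ have coefficients $0,1$, and $Y$ is a code. It is maximal by the
Kraft--McMillan inequality, since $\pi(Y)=1$.
\end{proof}

Inequality~\eqref{eqCompletable} remains true when $A$ is enlarged, and
completability is invariant under reversal. A finite prefix code is contained in
a finite maximal prefix code $C$, and $C-1=P(A-1)$ where $P$ is the set of proper
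prefixes of $C$. Thus finite prefix codes and finite suffix codes are
completable.

\begin{proposition}\label{propComposition}
Let $\varphi:B^*\to A^*$ be an injective morphism. If $U\subset B^+$ and
$Z=\varphi(B)$ are completable, then so is $\varphi(U)$.
\end{proposition}
\begin{proof}
Suppose that $1+P'(B-1)S'\ge U$ and $P(A-1)S\ge Z-1$. Then
\[
1+\varphi(P')P(A-1)S\varphi(S')\ge1+\varphi(P')(Z-1)\varphi(S')\ge\varphi(U).
\qedhere
\]
\end{proof}

\subsection{Reduction}

A code $X$ with three words is \emph{reduced} if it satisfies the following
conditions.
\begin{enumerate}
\item[(i)] $X$ is neither prefix nor suffix.
\item[(ii)] Whenever $X=\{x,xu,z\}$ or $X=\{x,ux,z\}$, the set $\{x,u,z\}$ is not
a code.
\item[(iii)] Any set $Z$ of two words such that $X\subset Z^*$ consists of two
letters.
\end{enumerate}
In (ii) the words $x,u,z$ are distinct, because $X$ is a code. By the defect
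theorem, a reduced code is written on two letters, which we call $a,b$.

\begin{proposition}\label{propReduction}
If all reduced codes are completable, then all nonempty codes with at most three
words are completable.
\end{proposition}
\begin{proof}
We use induction on the sum of the lengths of the words. A code with two words
which is not prefix has the form $\{x,xu\}$, and $\{x,u\}$ is a shorter code.
Since $\{a,ab\}$ is a suffix code, Proposition~\ref{propComposition} applies.

Let $X$ have three words. If (i) fails, $X$ is completable. If (ii) fails, $X$ is
the image of $\{a,ab,c\}$ or of $\{a,ba,c\}$ under a morphism sending the letters
to the shorter code $\{x,u,z\}$. If (iii) fails, then $Z$ is a code and $X$ is
the image of a shorter code under a morphism sending the letters to $Z$. In both
cases we conclude by Proposition~\ref{propComposition}.
\end{proof}

\section{Relations between three words}\label{secRelations}

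The theorem of Budkina and Markov describes three words only up to the relations
that they satisfy. We need the words themselves, and we recover them in
Proposition~\ref{propTriple}. Closely related descriptions are due to
Spehner~\cite{Spehner}.

\subsection{The theorem of Budkina and Markov}

The following result is from~\cite{BM}; see also~\cite{NS}. We leave out some
restrictions on the parameters which will not be needed.

\begin{theorem}\label{thmBM}
Consider three nonempty words which satisfy a nontrivial relation and are not
all powers of a common word. In a suitable order, they satisfy exactly the same
relations as a triple $(a,c,z)$ of one of the following forms.
\begin{enumerate}
\item[\rm(1)] $c=b$ and $z\in\{a,b\}^+$.
\item[\rm(2)] $c=b^m$ and $z=b^n$, with $m,n\ge1$.
\item[\rm(3)] $c=a^pba^q$ and $z=a^{p'}ba^{g_1}b\cdots a^{g_n}ba^{q'}$, with
$n\ge0$, $pp'=qq'=0$, $p+q\ge1$ and all $g_i\ge p+q$.
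\item[\rm(4)] $c=a^pb(a^hb)^m$ and $z=b(a^hb)^na^q$, with $h,m,n\ge1$ and
$0\le p,q\le h$.
\item[\rm(5)] $c=a^pb(a^hb)^ma^q$ and $z=b(a^hb)^n$, with $m,n\ge1$ and
$1\le p,q\le h$.
\item[\rm(6)] $c=a^pba^q$ and $z=(z_0a^h)^mz_0$, where
$z_0=ba^{g_1}b\cdots a^{g_n}b$, with $m\ge1$, $n\ge0$, $1\le p,q\le h<p+q$ and
all $g_i\ge p+q$.
\end{enumerate}
\end{theorem}

\subsection{Standard pairs}

The \emph{standard pair} of index $k\ge0$ is the pair of elements
\[
\alpha=(ab)^ka,\qquad\beta=\alpha^{-1}ab
\]
of the free group. We allow the names of $a$ and $b$ to be exchanged. One has
$\alpha\beta=ab$ and $\beta\alpha=ba$. For $k=0$ the pair is $(a,b)$, and for
$k\ge1$ we have $\beta^{-1}=(ab)^{k-1}a$. Both elements are fixed by reversal.

The pair is a basis of the free group, so it generates a free monoid. We call
the elements of this monoid \emph{expressions}. The \emph{weight} of an
expression is the number of its factors $\beta$. An expression of positive
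weight has a unique form
\[
\alpha^p\beta\alpha^{g_1}\beta\cdots\alpha^{g_n}\beta\alpha^q .
\]
The integers $p,q$ are its left and right \emph{margins}, and the $g_i$ are its
\emph{gaps}.

A nonempty word is \emph{alternating} if it has no factor $aa$ or $bb$. A set is
alternating if all its words are. An alternating word is of one of the forms
$(\alpha\beta)^j$, $(\beta\alpha)^j$, $(\alpha\beta)^j\alpha$,
$\beta(\alpha\beta)^j$, or else it is $(ab)^ia$ with $i<k$, which is not an
expression. Consequently, a word which is an expression of positive weight is
alternating if and only if its gaps are equal to $1$ and its margins are at most
$1$.

\begin{lemma}\label{lemPositive}
Let $v$ be an expression whose gaps are positive. If $v$ begins with $\alpha$,
then $v\in\{\alpha,ab\}^*$. If $v$ ends with $\alpha$, then
$v\in\{\alpha,ba\}^*$. If $v$ begins with $\beta$, then $v$ is a word beginning
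with $b$ or the inverse of a word.
\end{lemma}
\begin{proof}
The first two assertions are obtained by grouping each $\beta$ with an adjacent
$\alpha$. There remains the case where $v$ begins and ends with $\beta$. If some
gap is at least $2$, we cut $v$ inside this gap and use the first two
assertions. Otherwise $v=\beta(\alpha\beta)^j$, which is $b(ab)^{j-k}$ if
$j\ge k$ and the inverse of $(ab)^{k-j-1}a$ if $j<k$.
\end{proof}

Standard pairs of positive index arise from the following lemma.

\begin{lemma}\label{lemOverlap}
Let $\alpha,\gamma$ be words which do not commute and let $p,q\ge0$. Assume that
$\alpha^p$ is a prefix of a word of $\gamma\{\alpha,\gamma\}^*$ and that
$\alpha^q$ is a suffix of a word of $\{\alpha,\gamma\}^*\gamma$. Then
$|\gamma|>(p-1)|\alpha|$, and $\beta=\alpha^{-p}\gamma\alpha^{-q}$ is a nonempty
word or the inverse of a border of $\alpha$.
\end{lemma}
\begin{proof}
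Suppose that $p\ge1$, and let $\alpha^p$ be a prefix of $\gamma\sigma$ with
$\sigma\in\{\alpha,\gamma\}^*\alpha$. Then $\alpha$ is a prefix of
$\gamma^l\alpha$ for some $l\ge1$. Hence it is a prefix of a power of $\gamma$,
and thus of $\gamma\alpha$ and of every word of $\{\alpha,\gamma\}^*\alpha$. So
$\gamma\alpha$ is also a prefix of $\gamma\sigma$.

If $|\gamma|<p|\alpha|$, write $\gamma=\alpha^j\gamma_1$ with $j<p$ and
$\gamma_1$ a nonempty proper prefix of $\alpha$. For $j\le p-2$, the words
$\alpha^{j+1}\gamma_1$ and $\alpha^j\gamma_1\alpha$ would be prefixes of
$\gamma\sigma$ of the same length, and $\alpha$ would commute with $\gamma$. Thus
in all cases $|\gamma|>(p-1)|\alpha|$ and $\alpha^p$ is a prefix of
$\gamma\alpha$. This gives the result when $q=0$. Symmetrically, $\alpha^q$ is a
suffix of $\alpha\gamma$, and the result holds when $p=0$.

Let now $p,q\ge1$. The word $w=\alpha\gamma\alpha$ has the prefix $\alpha^{p+1}$
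and the suffix $\alpha^{q+1}$. If they do not overlap, $\beta$ is a word, and it
is nonempty since $\gamma$ is not a power of $\alpha$. If their overlap is
shorter than $\alpha$, it is a border of $\alpha$, and $\beta$ is its inverse.
Otherwise $w$ has period $|\alpha|$, so that $w=\alpha^n\alpha_0$ with
$\alpha=\alpha_0\alpha_1$. Since $w$ ends with $\alpha$, we get
$\alpha_0\alpha_1=\alpha_1\alpha_0$. Then $\alpha$ commutes with $w$ and with
$\gamma$, which is excluded.
\end{proof}

\subsection{Triples which are not codes}

\begin{proposition}\label{propTriple}
Let $T$ be a set of three nonempty words which is not a code. Assume that
$\{a,b\}$ is the only set $Z$ of two words such that $T\subset Z^*$. Then there
is a standard pair $(\alpha,\beta)$, of index $k$, such that
$T=\{\alpha,\gamma,\zeta\}$, where $\gamma,\zeta$ are expressions satisfying one
of the following conditions.
\begin{enumerate}
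\item[\rm(T0)] $k=0$, $\gamma=b$ and $\zeta$ is a power of $a$.
\item[\rm(T1)] $\gamma=\alpha^p\beta\alpha^q$ and $\zeta$ has positive weight.
The gaps of $\zeta$ are at least $\max(p,q)$.
\item[\rm(T2)] The weights of $\gamma,\zeta$ are at least $2$ and coprime. All
their gaps are equal to some $h\ge0$, and their margins are at most $h$.
\end{enumerate}
If $k\ge1$, the gaps of $\gamma$ and $\zeta$ are positive. Moreover,
\begin{equation}\label{eqRun}
\text{no word of $T^*$ equals $(ab)^ia$ or begins with $(ab)^iaa$, with $i<k$.}
\end{equation}
\end{proposition}
\begin{proof}
The words of $T$ are not powers of a common word. Let $(\alpha,\gamma,\zeta)$
correspond to $(a,c,z)$ in Theorem~\ref{thmBM}. In each case we find an element
$\beta$, which is a nonempty word or the inverse of a border of $\alpha$, and
write $\gamma,\zeta$ as products of $\alpha$ and $\beta$.

In case (1), take $\beta=\gamma$. In case (2), the words $\gamma,\zeta$ are
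coprime powers of a word $\beta$.

In case (3), we have $a^pza^q=a^{p'}W(a,c)a^{q'}$, where $W(a,c)$ is a product of
$a$ and $c$ which begins and ends with $c$. The same relation holds for
$\alpha,\gamma,\zeta$. Since $pp'=qq'=0$, Lemma~\ref{lemOverlap} applies to
$\beta=\alpha^{-p}\gamma\alpha^{-q}$. The words $\gamma,\zeta$ are then obtained
from $c,z$ by substituting $\alpha,\beta$ for $a,b$.

In case (4), we have
$(\alpha^{h-p}\gamma)^{n+1}\alpha^h=\alpha^h(\zeta\alpha^{h-q})^{m+1}$. Hence
there are a word $\tau$ and coprime integers $m',n'\ge1$ with
\[
\alpha^{h-p}\gamma=\tau^{m'},\qquad\alpha^h\zeta\alpha^{-q}=\tau^{n'}.
\]
In case (5), we have
$(\alpha^h\zeta)^{m+n+2}=(\alpha^{h-p}\gamma\alpha^{h-q}\zeta)^{n+1}$. Hence there
are a word $\tau$ and coprime integers $m',n'\ge1$ with
\[
\alpha^h\zeta=\tau^{n'},\qquad\alpha^{h-p}\gamma\alpha^{h-q}\zeta=\tau^{m'+n'}.
\]
In both cases $\tau$ does not commute with $\alpha$, and $\alpha^h$ is a prefix
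of a word of $\tau\{\alpha,\tau\}^*$. So Lemma~\ref{lemOverlap} applies to
$\beta=\alpha^{-h}\tau$. The products $\gamma,\zeta$ have weights $m',n'$, gaps
$h$, and the same margins as $c,z$.

In case (6), write $a^pz_0a^q=W(a,c)$ as in case (3), and set
$W=W(\alpha,\gamma)$. We have
$(\alpha^h\zeta)^{m+2}=(\alpha^{h-p}W\alpha^{h-q}\zeta)^{m+1}$. Hence there is a
word $\theta$, not commuting with $\alpha$, such that
\[
\alpha^h\zeta=\theta^{m+1},\qquad\alpha^{h-p}W=\theta\alpha^q .
\]
Lemma~\ref{lemOverlap} gives $|\theta|>(h-1)|\alpha|$, and thus
$|W|>(p+q-1)|\alpha|$. The relation now shows that $\alpha^p$ is a prefix of $W$,
and the last equality that $\alpha^q$ is a suffix of $W$. Thus
Lemma~\ref{lemOverlap} applies to $\beta=\alpha^{-p}\gamma\alpha^{-q}$. Again
$\gamma,\zeta$ are obtained from $c,z$ by substitution.

If $\beta$ is a word, then $T\subset\{\alpha,\beta\}^*$, so $\alpha,\beta$ are
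the two letters. Otherwise we are in one of the cases (3)--(6), where all gaps
are positive. We have $\alpha=(xy)^kx$ and $\beta=\alpha^{-1}xy$ with $k\ge1$.
Lemma~\ref{lemPositive} gives $T\subset\{x,y\}^*$, so $x,y$ are the two letters.
Thus $(\alpha,\beta)$ is a standard pair, and one of (T0)--(T2) holds after
exchanging $\gamma,\zeta$ if necessary.

Finally, if $k\ge1$, each word of $T$ is in $\{\alpha,ab\}^*$ or begins with $b$,
by Lemma~\ref{lemPositive}. This implies~\eqref{eqRun}.
\end{proof}

\section{Reduced codes}\label{secReduced}

In this section we describe the reduced codes. The idea is to compare the triple
obtained by removing a prefix with the one obtained by removing a suffix.

\subsection{Main result}

\begin{theorem}\label{thmStructure}
Every reduced code has the form $\{\alpha,\ \alpha^p\beta\alpha^q,\ z\}$, where
$(\alpha,\beta)$ is a standard pair, $p,q\ge1$ and
\[
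z=\beta\alpha^{g_1}\beta\cdots\alpha^{g_n}\beta,\qquad n\ge1,\qquad
\max(p,q)\le\min_i g_i<p+q .
\]
\end{theorem}

\begin{example}\label{exReduced}
Take $p=q=1$ and $z=\beta\alpha\beta\alpha^2\beta=babaab$. For $k=0$ we obtain
Derencourt's code $\{a,aba,babaab\}$. For $k=1$ we obtain
$\{aba,ababa,babaab\}$, which contains no letter.
\end{example}

Until the end of the section, $X$ is a reduced code. We write
\[
X=\{x,xu,z\}=\{x',u'x',z'\},\qquad T=\{x,u,z\},\qquad T'=\{x',u',z'\}.
\]
Since $X$ is contained in $T^*$ and in $T'^*$, Proposition~\ref{propTriple}
applies to both sets. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be the
corresponding standard pairs, of indices $k$ and $k'$. Reversal exchanges the
roles of $T$ and $T'$. Unless otherwise stated, weights, gaps and margins refer
to $(\alpha,\beta)$. All words of $X$ are expressions.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lemAlternating}
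The code $X$ is not alternating, and $T,T'$ are not both alternating. If $T$ is
not alternating, an alternating word of $T$ other than $\alpha$ has weight $1$.
\end{lemma}
\begin{proof}
Suppose that $X$ is alternating. If it contains words $v,w$ of odd lengths
beginning with $a$ and $b$ respectively, then $vw\in(ab)^+$ and $wv\in(ba)^+$.
One of these two words commutes with the third word of $X$, or with the product
of this word by $v$ or $w$. This is impossible in a code. So we may assume that
the words of odd length in $X$ begin with $a$. Two words of $(ab)^+$ commute, and
so do two words of $(ba)^+$. If $X=\{(ab)^i,(ba)^j,v\}$ with $|v|$ odd, then
$(ab)^{ij}v=v(ba)^{ij}$. Hence $X$ has at most one word of even length. Then it
is contained in $\{a,ab\}^*$ or $\{a,ba\}^*$, contrary to (iii).

If $T,T'$ are both alternating, then $xu=u'x'$ is the only word of $X$ which is
not. It contains exactly one factor $aa$ or $bb$, and both factorizations cut
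this factor. Thus $u=x'\in X$, which is impossible.

Finally, an alternating word of weight at least $2$ has a gap equal to $1$. If it
is in $T$, then (T1) or (T2) shows that $T$ is alternating.
\end{proof}

\begin{lemma}\label{lemMargins}
If all gaps of the words of $X$ are positive, then some word of $X$ begins with
$\beta$ and some word of $X$ ends with $\beta$.
\end{lemma}
\begin{proof}
Otherwise $X$ is contained in $\{\alpha,ab\}^*$ or $\{\alpha,ba\}^*$, contrary to
(iii).
\end{proof}

\begin{lemma}\label{lemNotCode}
Suppose that $X=\{\alpha,y,w\}$. Then $y,w$ have positive weights and none of the
following holds.
\begin{enumerate}
\item[\rm(N1)] $y=\alpha^p\beta\alpha^q$ and all gaps of $w$ are at least $p+q$.
\item[\rm(N2)] All gaps of $y,w$ are equal to some $h$, and their margins are at
most $h$.
\item[\rm(N3)] $y=\alpha^p\beta\alpha^q$ and $w=(w_0\alpha^h)^mw_0$, where
$m\ge1$, $h\ge\max(p,q)$, and $w_0$ has positive weight, zero margins and gaps
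at least $p+q$.
\end{enumerate}
\end{lemma}
\begin{proof}
A code containing $\alpha$ contains no other power of $\alpha$. In each of the
three cases we give a nontrivial relation between $\alpha,y,w$.

In case (N1), $\alpha^pw\alpha^q\in\{\alpha,y\}^*$.

In case (N3), $W=\alpha^pw_0\alpha^q\in\{\alpha,y\}^*$. The words $\alpha^hw$ and
$\alpha^{h-p}W\alpha^{h-q}w$ are powers of $\alpha^hw_0$, so they commute.

In case (N2), if $h=0$ then $y,w$ commute. Let $h\ge1$. Let $y,w$ have weights
$m,n$ and margins $(p,q)$, $(p',q')$. By Lemma~\ref{lemMargins}, after exchanging
$y,w$ if necessary, we have $p'=q'=0$ or $p'=q=0$. In the first case $\alpha^hw$
and $\alpha^{h-p}y\alpha^{h-q}w$ are powers of $\alpha^h\beta$. In the second
case $(\alpha^{h-p}y)^n\alpha^h=\alpha^h(w\alpha^{h-q'})^m$.
\end{proof}

\subsection{Proof of the structure theorem}

We begin with the case where $T$ and $T'$ can be read in the same standard pair.

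\begin{lemma}\label{lemSame}
Assume that $\alpha\in X\cap T'$. Assume also that the other two words of $T'$
are expressions in $(\alpha,\beta)$ satisfying {\rm(T0)}, {\rm(T1)} or
{\rm(T2)}, except perhaps for coprimality. Then $X$ has the form given in
Theorem~\ref{thmStructure}.
\end{lemma}
\begin{proof}
Set $X=\{\alpha,y,w\}$, where the weight of $y$ is at most that of $w$. By (N1),
$w$ has weight at least $2$. Neither $u$ nor $u'$ is a power of $\alpha$, since
$X$ is a code. Hence (T0) does not occur. Moreover, $T$ is obtained from $X$ by
removing the prefix $\alpha$ from $y$ or from $w$, or by removing the prefix $y$
from $w$. In the last case $y$ has smaller weight than $w$. The same holds for
$T'$ with suffixes.

Suppose first that $y$ has weight $r\ge2$. We show that (N2) holds, which is a
contradiction.

If $\alpha$ is removed on both sides, (T2) applies to $T$ and $T'$. All gaps of
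$X$ are equal to some $h$. The left margins are those of $T'$ and the right
margins are those of $T$, so they are at most $h$.

Suppose that $w=yu$ and that $T'$ is obtained by removing $\alpha$. By (T2) for
$T'$, all gaps are equal to some $h$ and the left margins are at most $h$. The
right margin of $y$ is at most $h$ since $y$ is a prefix of $w$. The right margin
of $w$ is that of $u$, and it is at most $h$ by (T1) or (T2) for $T$. The
opposite case is symmetrical.

Suppose that $w=yu=u'y$, and let $s$ be the weight of $u$. The sequence of gaps
of $w$ has period $s$, so it is constant if $s=1$. If $s\ge2$, (T2) shows that
the gaps of $y$ have a common value $h$. Applied to $T$, it shows that all gaps
of $w$ except perhaps the $r$th are equal to $h$. Applied to $T'$, it shows the
same except perhaps for the $s$th. Since $r,s$ are coprime, $r\ne s$ and all gaps
are equal. Finally $y$ is a prefix and a suffix of $w$, so its margins, which are
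also those of $w$, are at most the common gap.

We may thus assume that $y=\alpha^p\beta\alpha^q$. By (N1), some gap of $w$ is
less than $p+q$.

Suppose that $T$ is obtained by removing $\alpha$ from $w$. By (T1), the gaps of
$w$ are at least $\max(p,q)$. Hence $\max(p,q)<p+q$, that is $p,q\ge1$. Then all
gaps are positive and all words of $X$ begin with $\alpha$, contrary to
Lemma~\ref{lemMargins}. Symmetrically, $T'$ is not obtained by removing $\alpha$
from $w$.

Suppose that $w=yu$. The first gap of $w$ is at least $q$, and by (T1) the others
are at least $\max(p,q)$. Hence $p\ge1$, since otherwise all gaps would be at
least $p+q$. All words of $X$ then begin with $\alpha$. By
Lemma~\ref{lemMargins} the first gap of $w$ is $0$, and so $q=0$. The only
possibility left for $T'$ is $w=u'y$. But then the last gap of $w$ is at least
$p$, and so are the others by (T1). This is a contradiction. Symmetrically,
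$w\ne u'y$.

So $T$ and $T'$ are both obtained by removing $\alpha$ from $y$, and $p,q\ge1$.
By (T1) for $T$ the gaps of $w$ are at least $q$, and by (T1) for $T'$ they are
at least $p$. By Lemma~\ref{lemMargins}, the margins of $w$ are zero.
\end{proof}

\begin{lemma}\label{lemInside}
If $T$ is not alternating and $\alpha\in X$, the hypotheses of
Lemma~\ref{lemSame} hold.
\end{lemma}
\begin{proof}
Suppose that $\alpha\notin T'$, so that $\alpha=u'x'$. Then $k\ge1$, and
$x'=(ba)^j$ by~\eqref{eqRun}. If $x'=xu$, the words $x$, $u$ and $z=\alpha$ are
alternating, which is excluded. Hence $x'\in T$, and $x'=\beta\alpha$ by
Lemma~\ref{lemAlternating}. The third word of $X$ is then $\alpha u$ or
$\beta\alpha u$, and its gaps are positive. This contradicts (N1). Thus
$\alpha\in T'$.

Suppose that $T'$ is alternating. Then $u'x'$ is not, and by~\eqref{eqRun} $u'$
is not of the form $(ab)^ia$ with $i<k$. So the words of $T'$ other than $\alpha$
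are expressions with gaps $1$ and margins at most $1$, as required.

Suppose that $T'$ is not alternating. There is nothing to prove if
$\alpha'=\alpha$. Otherwise, by Lemma~\ref{lemAlternating}, $\alpha$ has weight
$1$ with respect to $(\alpha',\beta')$. Since its length is odd, $\alpha=\beta'$
or $\alpha=\alpha'\beta'\alpha'$. In the first case $T'$ contains both letters
and $k=0$, so (T0) or (T1) holds with respect to $(\alpha,\beta)$.

In the second case $\alpha'=(ab)^{k-1}a=\beta^{-1}$. By~\eqref{eqRun}, $\alpha'$
is not in $X$, so that $u'=\alpha'$, and $x'$ begins with $b$. Setting
$y=\alpha'x'$, we have $X=\{\alpha,y,\beta y\}$. The word $\beta y=x'$ is
incomparable with the other two, so $y=\alpha u$ and $T=\{\alpha,u,\beta y\}$.
Let $h$ be the left margin of $y$. It is the first gap of $\beta y$. By (T1) or
(T2), all gaps of $\beta y$ are equal to $h$ and its right margin is at most $h$.
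This contradicts (N2).
\end{proof}

\begin{lemma}\label{lemOutsideOne}
If $T$ is not alternating and $\alpha\notin X$, then $T'$ is not alternating.
\end{lemma}
\begin{proof}
We have $u=\alpha$. Suppose that $T'$ is alternating. Then $u'x'$ is the only
word of $X$ which is not alternating. Hence $x$ is alternating, and so $z$ is
not. Thus $z=u'x'$ and $x\alpha$ is alternating. So $x$ ends with $b$, and
Lemma~\ref{lemAlternating} gives $x=ab$, or else $k=0$ and $x=b$.

If $x=ab$, then $x'$ begins with $a$ and $u'$ ends with $a$. Since
$X\not\subset\{a,ab\}^*$, we have $u'=(ba)^j$. Then
$(x\alpha)z=x^j(x\alpha)x'$.

If $x=b$, then $x'$ begins with $b$ and $u'$ ends with $b$. Since
$X\not\subset\{b,ba\}^*$, we have $u'=(ab)^j$. Then $xz=(x\alpha)^jxx'$.

In both cases $X$ is not a code.
\end{proof}

\begin{lemma}\label{lemOutsideTwo}
If neither $T$ nor $T'$ is alternating, then $\alpha\in X$ or $\alpha'\in X$.
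\end{lemma}
\begin{proof}
Suppose the contrary, so that $u=\alpha$ and $u'=\alpha'$. By symmetry we may
assume that $k'\ge k$. We have $\alpha\ne\alpha'$, since otherwise
$(xu)x'=x(u'x')$. Two distinct alternating words of odd length are not conjugate,
so $x\alpha\ne\alpha'x$. Hence one of $x',\alpha'x'$ is $z$ and the other is $x$
or $x\alpha$. We can therefore write $\{x,z\}=\{v_1,v_2\}$ with
\[
x'\in\{v_1,v_1\alpha\},\qquad\alpha'x'\in\{v_2,v_2\alpha\}.
\]
Since $k'\ge k$, we have $\alpha'=(\alpha\beta)^j\alpha$ with $j\ge1$, or
$\alpha'=\beta(\alpha\beta)^j$ with $j=k+k'$.

Condition (T0) would give $v_2=b$ and $v_1=a^r$ with $r\ge2$, and $x'$ would not
be a suffix of $\alpha'x'$. Thus $v_1$ has positive weight and $v_2$ has a larger
weight. Let $p$ be the left margin of $v_1$. The gaps of $v_2$ are those of
$\alpha'$, one gap at the junction, and those of $v_1$. The right margins of
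$v_1,v_2$ differ by at most $1$.

We observe that the gaps of $v_2$ cannot all be equal to $1$. Indeed, this would
give $p\le1$. By Lemma~\ref{lemMargins}, one of the right margins would be $0$,
and hence the other at most $1$. Then $T$ would be alternating.

Suppose that $\alpha'=(\alpha\beta)^j\alpha$. The gap at the junction is $p+1$.
By (T2), so are the gaps of $v_1$, if there are any. All gaps are positive, and
Lemma~\ref{lemMargins} gives $p=0$. This contradicts the observation.

Suppose that $\alpha'=\beta(\alpha\beta)^j$ with $j\ge1$. Then $v_2$ has a gap
$1$, and the gap at the junction is $p$. By the observation, (T2) does not hold.
So (T1) holds and $p\le1$. By the observation again, $p=0$. Then $v_2$ has a gap
$0$, and (T1) gives $v_1=\beta$. Thus $k=0$, $k'=j\ge1$ and $b\in X$. This
contradicts~\eqref{eqRun} for $T'$.

There remains the case $k=k'=0$, $\alpha=a$, $\alpha'=b$. All gaps of $v_2$ are
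equal to $p$. If $p=0$, then (T1) or (T2) gives $v_1=b^n$. Since $x'$ and $bx'$
do not commute, $x'=b^na$ and $v_2=b^{n+1}a$. This excludes (T2). So $n=1$ and
$X=\{b,ba,bba\}$, which is not a code. Hence $p\ge1$, and no word of $X$ has the
factor $bb$. The same argument with $T$ and $T'$ exchanged shows that no word of
$X$ has the factor $aa$. This contradicts Lemma~\ref{lemAlternating}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmStructure}]
By Lemmas~\ref{lemAlternating}, \ref{lemOutsideOne} and~\ref{lemOutsideTwo}, we
may assume, after reversing $X$ if necessary, that $T$ is not alternating and
that $\alpha\in X$. Lemmas~\ref{lemInside} and~\ref{lemSame} then apply. The form
given in the statement is invariant under reversal.
\end{proof}

\section{Completions}\label{secCompletions}

We first give a criterion for completability, then three constructions which use
it. The last part shows that they cover the codes of
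Theorem~\ref{thmStructure}.

\subsection{An order on polynomials}

Let $S\in\N\langle A\rangle$ have constant term $1$. We write $U\succeq V$ if
\[
U+P(A-1)S\ge V\quad\text{for some }P\in\N\langle A\rangle .
\]
This relation is transitive and is implied by $U\ge V$. It is compatible with
addition and with multiplication on the left by elements of $\N\langle A\rangle$.
A set $X$ is completable as soon as $1\succeq X$ for some $S$.

If $C$ is a finite prefix code, then $S\succeq CS$, as one sees by embedding $C$
in a finite maximal prefix code. Since $S\ge1$, it follows that
\begin{equation}\label{eqPrefix}
(1-C_1)S\succeq C_2\quad\text{whenever $C_1,C_2$ are disjoint and
$C_1\cup C_2$ is a finite prefix code.}
\end{equation}

In this part and the next, $\alpha$ and $u$ are two nonempty words with different
first letters, and $p\ge1$, $s\ge0$ are integers. We consider the prefix code
\[
F=\{u,\ \alpha u,\ \ldots,\ \alpha^{p-1}u\}.
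\]

\begin{lemma}\label{lemOrder}
Let $G,K\in\N\langle A\rangle$ and $N\ge p$. Set
\[
D=(\alpha^p+\cdots+\alpha^{N-1})K,\qquad S=1+D+FG .
\]
If $d$ is a word such that $S-G\succeq d$, and if $uG-K\succeq u$, then
$1\succeq\alpha+\alpha^pu\alpha^s+ud$.
\end{lemma}
\begin{proof}
We have $(1-\alpha)D=(\alpha^p-\alpha^N)K$ and $(1-\alpha)F=u-\alpha^pu$. This
gives the identity
\[
1-\alpha=(1-\alpha-u)S+u(S-G)+\alpha^NK+\alpha^p(uG-K).
\]
By~\eqref{eqPrefix} and the hypotheses, $1-\alpha\succeq ud+\alpha^pu$. In
particular $1-\alpha\succeq0$. Hence
$1-\alpha^s=(1+\cdots+\alpha^{s-1})(1-\alpha)\succeq0$, and
$\alpha^pu\succeq\alpha^pu\alpha^s$.
\end{proof}

\subsection{Three constructions}

\begin{proposition}\label{propConstructions}
The set $\{\alpha,\ \alpha^pu\alpha^s,\ ud\}$ is completable in each of the
following cases, where $w$ is a nonempty word.
\begin{enumerate}
\item[\rm(a)] $d=vw$, where $v\in F^l$ with $l\ge1$, and $w$ is incomparable with
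the words of $F$.
\item[\rm(b)] $d=\alpha^{r_1}u\cdots\alpha^{r_n}u\,vw$, where $n\ge1$, all
$r_j\ge p$, and $v,w$ are as in {\rm(a)}. Moreover, $l\ge2$ or $w$ is not a
prefix of $d$.
\item[\rm(c)] $d=f^rf'f^{r-1}w$, where $r\ge1$, $f,f'$ are distinct words of $F$,
and $w$ is incomparable with the words of $F\setminus\{f\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we check the hypotheses of Lemma~\ref{lemOrder}. We set $R=(1-F)S$,
so that $R\succeq0$.

In cases (a) and (c) we take $K=0$ and choose finite sets $G,Z\subset F^*$ with
$1\in G$ and $1+FG=G+Z$. Then $S=G+Z$ and
\begin{equation}\label{eqR}
R=1-FZ .
\end{equation}
We have $uG\ge u$, and it remains to prove that $Z\succeq d$.

\medskip\noindent\emph{Case} (a). Take $G=1+F+\cdots+F^{l-1}$ and $Z=F^l$.
By~\eqref{eqR} and~\eqref{eqPrefix}, $Z\ge v\ge vR\succeq vw$.

\medskip\noindent\emph{Case} (c). We regard $F$ as an alphabet. Call a word on
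$F$ \emph{final} if it begins with $f^r$ or has length $2r$. Let $G$ be the set of
words with no final suffix, and $Z$ the set of final words with no final proper
suffix. These sets are finite and $1+FG=G+Z$. Set $v=f^rf'f^{r-1}$. We claim that
\begin{equation}\label{eqSynchro}
\{v\}\cup vfF^*\subset Z(FZ)^* .
\end{equation}

To see this, read a word from right to left with states $G\cup\{\#\}$, starting
from the empty word. A letter $e\in F$ sends $g\in G$ to $eg$ if $eg\in G$, and
to $\#$ if $eg\in Z$. It sends $\#$ to the empty word. The words leading to $\#$
are those of $Z(FZ)^*$. After reading $f^r$ from any state, or $f^{r-1}$ from the
empty word, the state is $\#$ or $f^j$ with $j<r$. After reading $f'$, it is the
empty word or $f'f^j$. From both of these, reading $f^r$ leads to $\#$. This
proves~\eqref{eqSynchro}.

Set $U=Z-vfS$. By~\eqref{eqR}, $S(FZ)^*=F^*$. Hence the series
\[
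V=U(FZ)^*=Z(FZ)^*-vfF^*
\]
satisfies $V\ge v$. Let $V_n$ be its truncation to the words of length at most
$n$ on $F$, where $n$ is larger than the degree of $U$. The polynomial
$U-V_n(1-FZ)$ vanishes on the words of length at most $n$, and agrees with
$V_nFZ$ on the others. Thus $U\ge V_nR\succeq vR$. By~\eqref{eqPrefix},
\[
Z\succeq v(fS+R)=v\bigl(1-(F-f)\bigr)S\succeq vw=d .
\]

\medskip\noindent\emph{Case} (b). Define $z_n=uvw$ and
$z_j=u\alpha^{r_{j+1}}z_{j+1}$ for $1\le j<n$, so that $d=\alpha^{r_1}z_1$. Take
$K=z_1+\cdots+z_n$ and $N>\max r_j$, and set
\[
E=1+D-d,\qquad G=(1+F+\cdots+F^l)E .
\]
We have $E\ge1+\sum_{j\ge2}\alpha^{r_j}z_j$ and
$S=d+(1+F+\cdots+F^{l+1})E$. In particular $S-G\ge d$. Since
$K=u\bigl(\sum_{j\ge2}\alpha^{r_j}z_j+vw\bigr)$, the condition $uG-K\succeq u$
will follow from
\begin{equation}\label{eqLast}
(F+\cdots+F^l)E\succeq vw .
\end{equation}

The formula for $S$ gives $R=(1-F)d+(1-F^{l+2})E$, that is
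\[
E=(R-d)+Fd+F^{l+2}E .
\]
Since $d$ begins with $\alpha^p$, it is incomparable with the words of $F$, and
$R-d\succeq0$. Thus $E\succeq R-d$ and $E\succeq Fd$.

If $w$ is not a prefix of $d$, these two words are incomparable, because $w$ is
the shorter one. Then $R\succeq d+w$, and $vE\succeq v(R-d)\succeq vw$.

If $l\ge2$, write $v=v'f$ with $v'\in F^{l-1}$ and $f\in F$. Then
\[
vE+v'E\succeq v(R-d)+v'Fd\ge vR\succeq vw .
\]
In both cases~\eqref{eqLast} holds.
\end{proof}

\begin{example}
For $X=\{a,aba,babaab\}$, case (a) applies with $\alpha=a$, $u=v=ba$, $w=ab$,
$p=1$ and $s=0$. We obtain $S=1+ba$ and $P=1+b+baba(1+a+b)$. The completion has
eleven words:
\[
Y=a+aba+bb+bbba+baba\,(baba+aa+aaba+ab+abba+bb+bbba).
\]
\end{example}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By Propositions~\ref{propCriterion} and~\ref{propReduction}, it is enough to show
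that a reduced code is completable. Let $X=\{\alpha,\alpha^p\beta\alpha^q,z\}$ be
as in Theorem~\ref{thmStructure}, and let $g_1,\ldots,g_n$ be the gaps of $z$.
They are not all equal, by (N2). Let $M$ be the largest gap and set
\[
t=\min(p+q,M).
\]
Call a gap \emph{short} if it is less than $t$, and \emph{long} otherwise. Both
kinds occur, and $\max(p,q)<t\le p+q$. Reversal exchanges $p$ and $q$, reverses
the sequence of gaps and does not change $t$.

Set $u=\beta\alpha^{t-p}$ and $s=p+q-t$. Then $u$ is a word beginning with $b$,
and $\alpha^p\beta\alpha^q=\alpha^pu\alpha^s$. The integers $r_j=g_j-(t-p)$ are
nonnegative, and $g_j$ is short exactly when $\alpha^{r_j}u\in F$. If $g_e$ is
long, we can write
\[
z=u\,\alpha^{r_1}u\cdots\alpha^{r_{e-1}}u\,w,\qquad
w=\alpha^{r_e}\beta\alpha^{g_{e+1}}\beta\cdots\alpha^{g_n}\beta .
\]
Here $w$ is a word of $\{\alpha,ab\}^*$ beginning with $\alpha^{p-1}a$. It is
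therefore incomparable with the words of $F$.

If $g_1$ is short, we take for $g_e$ the first long gap and apply case (a) of
Proposition~\ref{propConstructions}. If $g_n$ is short, we do the same with the
reversal of $X$. So we may assume that $g_1$ and $g_n$ are long.

Let $g_i$ be the first short gap and $g_e$ the first long gap after it. Case (b)
applies unless $e=i+1$ and the word
$uw=\beta\alpha^{g_{i+1}}\beta\cdots\alpha^{g_n}\beta$ is a prefix of $z$.
Suppose that this happens. Since $g_n\ge2$, we have
\begin{align*}
z&=ba\,\alpha^{g_1-1}\cdots ba\,\alpha^{g_{n-1}-1}\,ba\,\alpha^{g_n-2}\,ab,\\
uw&=ba\,\alpha^{g_{i+1}-1}\cdots ba\,\alpha^{g_{n-1}-1}\,ba\,\alpha^{g_n-2}\,ab .
\end{align*}
As $\alpha$ begins with $a$, comparing these words gives $g_{i+j}=g_j$ for
$j<n-i$, and $g_n\le g_{n-i}$. In particular $g_{n-i}$ is long, and $i$ does not
divide $n$. The sequence of gaps thus has the form
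\[
(\rho,g)^m,\ \rho'\qquad(m\ge1),
\]
where $g=g_i$ is short and $\rho,\rho'$ are nonempty sequences of long gaps.
Moreover $\rho'$ agrees with a prefix of $\rho$, except that its last term may be
smaller.

If case (b) fails also for the reversal of $X$, the same holds with $\rho$ and
$\rho'$ exchanged and reversed. Then they have the same length. If this length is
$1$, each is at most the other. If it is larger, they agree outside the last term
and also outside the first one. Hence $\rho=\rho'$.

If $t=p+q$, we are in the situation (N3), which is excluded. So $t=M<p+q$, and
$\rho$ consists of $r\ge1$ terms equal to $M$. We now change the choice of $u$
and $s$, and set
\[
u=\beta\alpha^{M+1-p},\qquad s=p+q-M-1 .
\]
Since $M+1-p\le q\le g<M$, we have $p\ge2$, and the words
\[
f=\alpha^{p-1}u,\qquad f'=\alpha^{g-(M+1-p)}u
\]
are distinct elements of the corresponding set $F$. We have $z=uf^rf'f^{r-1}w$,
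where $w$ is an expression with positive gaps beginning with $\alpha^{p-1}\beta$.
Thus $w$ is a word beginning with $\alpha^{p-2}a$, and it is incomparable with
the words of $F\setminus\{f\}$. Case (c) applies, and $X$ is completable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR}
J.~Berstel, D.~Perrin and C.~Reutenauer,
\emph{Codes and Automata}, Cambridge University Press, 2010.

\bibitem{BM}
L.~G. Budkina and A.~A. Markov,
On $F$-semigroups with three generators,
\emph{Mat. Zametki} 14 (1973), 267--277;
English translation in \emph{Math. Notes} 14 (1973), 711--716.

\bibitem{Derencourt}
D.~Derencourt,
A three-word code which is not prefix-suffix composed,
\emph{Theoret. Comput. Sci.} 163 (1996), 145--160.

\bibitem{ER}
A.~Ehrenfeucht and G.~Rozenberg,
Each regular code is included in a maximal regular code,
\emph{RAIRO Inform. Th\'eor. Appl.} 20 (1986), 89--96.

\bibitem{Lothaire}
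M.~Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.

\bibitem{Markov}
A.~A. Markov,
An example of an independent system of words which cannot be included in a
finite complete system, \emph{Mat. Zametki} 1 (1967), 87--90.

\bibitem{NS}
D.~Nowotka and A.~Saarela,
One-variable word equations and three-variable constant-free word equations,
\emph{Internat. J. Found. Comput. Sci.} 29 (2018), 935--950.

\bibitem{Perrin}
D.~Perrin, Completely reducible sets,
\emph{Internat. J. Algebra Comput.} 23 (2013), 915--941.

\bibitem{Restivo}
A.~Restivo, On codes having no finite completions,
\emph{Discrete Math.} 17 (1977), 309--316.

\bibitem{RSS}
A.~Restivo, S.~Salemi and T.~Sportelli, Completing codes,
\emph{RAIRO Inform. Th\'eor. Appl.} 23 (1989), 135--147.

\bibitem{Reutenauer}
C.~Reutenauer,
Semisimplicity of the algebra associated to a biprefix code,
\emph{Semigroup Forum} 23 (1981), 327--342.

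\bibitem{Spehner}
J.-C. Spehner,
\emph{Quelques probl\`emes d'extension, de conjugaison et de pr\'esentation des
sous-mono\"{\i}des d'un mono\"{\i}de libre},
Th\`ese, Universit\'e Paris VII, 1976.

\end{thebibliography}
\end{document}
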